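\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Cube Modulus Condition for Quasiconformality in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homeomorphism between domains in $\R^n$, $n\geq 3$, is quasiconformal if the images of cubes have moduli bounded from above, and that the best bound is its inner dilatation. A bound from below does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

The geometric definition of quasiconformality assumes no regularity of a homeomorphism, but it imposes an inequality on every family of curves. Since the early days of the theory it has been asked how few families actually need to be tested. General accounts of the subject can be found in \cite{GMP} and \cite{V}. In this paper we decide whether, in dimensions three and higher, it is enough to test the curves that join opposite faces of cubes.

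\begin{definition}
The modulus of a family $\Gamma$ of curves in $\R^n$ is $M(\Gamma)=\inf\int_{\R^n}\rho^n$. The infimum is taken over all Borel functions $\rho\geq 0$ that are admissible for $\Gamma$, meaning that $\int_\gamma\rho\,ds\geq 1$ for every rectifiable $\gamma\in\Gamma$.

Let $f:U\to V$ be a homeomorphism between domains in $\R^n$. Its inner and outer dilatations $K_I(f)$ and $K_O(f)$ are the least constants, possibly infinite, such that
$$M(f\Gamma)\leq K_I(f)\,M(\Gamma)\qquad\text{and}\qquad M(\Gamma)\leq K_O(f)\,M(f\Gamma)$$
for all curve families $\Gamma$ in $U$. We call $f$ quasiconformal if both are finite.
\end{definition}

If either dilatation is finite, then so is the other \cite[Section 34]{V}.

By a cube we mean a closed Euclidean cube $Q\subset\R^n$, in any position, with a marked pair of opposite faces. Let $\Gamma(Q)$ be the family of curves that join the marked faces and lie, except for their end points, in the interior of $Q$. Then $M(\Gamma(Q))=1$.

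In the plane, Gehring and V\"ais\"al\"a \cite{GV} showed in 1961 that it is enough to test rectangles. The question of whether squares suffice goes back to their paper; see also Hinkkanen \cite{Hi}. Sixty years later Aseev \cite{A} answered it affirmatively for homeomorphisms of the plane onto itself, using only squares with sides parallel to the axes. In space, it is classical that one may test spherical rings (Gehring \cite{G}) or cylinders of arbitrary proportions (V\"ais\"al\"a \cite{V65}). To our knowledge, the question for cubes has remained open in every dimension $n\geq 3$. Two basic planar tools are missing there: curves that cross a cube in different directions need not meet, and the moduli belonging to different pairs of faces are not reciprocal.

Our main theorem shows that cubes do suffice.

\begin{theorem}\label{thm:main}
Let $n\geq 3$, and let $f:U\to V$ be a homeomorphism between domains in $\R^n$. If there is a constant $K<\infty$ such that
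\begin{equation}\label{hyp}
M(f\Gamma(Q))\leq K\qquad\text{for every cube }Q\subset U,
\end{equation}
then $f$ is quasiconformal.
\end{theorem}

The proof gives only a crude bound for the dilatation. Once quasiconformality is known, however, we may differentiate $f$, and we find that nothing at all is lost in passing from arbitrary curve families to cubes.

\begin{theorem}\label{thm:sharp}
Let $n\geq 3$. For every homeomorphism $f:U\to V$ between domains in $\R^n$,
$$K_I(f)=\sup_{Q\subset U}M(f\Gamma(Q)).$$
If this quantity is finite, then also $1/K_O(f)=\inf_{Q\subset U}M(f\Gamma(Q))$.
\end{theorem}

The last statement is conditional, and one might expect that the condition could be dropped. Indeed, for general curve families either one-sided bound implies quasiconformality. For squares in the plane an upper bound and a lower bound are equivalent, as one sees by exchanging the two pairs of sides. For cubes the situation is different.

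\begin{theorem}\label{thm:example}
For every $n\geq 3$ there are a constant $c>0$ and a homeomorphism $f$ of $\R^n$ onto itself such that $M(f\Gamma(Q))\geq c$ for every cube $Q$, but $f$ is not quasiconformal.
\end{theorem}

Our proof of Theorem \ref{thm:main} uses cubes of many orientations. We do not decide whether cubes with edges parallel to the axes would be enough.

\section{Proof of the Main Theorem}

We assume from now on that $n\geq 3$, and we fix the following terminology.
\begin{enumerate}
\item A curve is a continuous map of a compact interval into $\R^n$. A subcurve is its restriction to a closed subinterval. To \emph{split} a curve defined on $[s_0,s_1]$ is to form its restrictions to $[s_0,s]$ and $[s,s_1]$ for some $s$.
\item The \emph{width} of a curve $\gamma$ in the direction of a unit vector $e$ is
$w_\gamma(e)=\max_{s,s'}\langle\gamma(s)-\gamma(s'),e\rangle$.
This function of $e$ is even and Lipschitz with constant $\diam\gamma$, and its maximum is $\diam\gamma$.
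\item A curve \emph{crosses} a cube $Q$ if it has a subcurve in $\Gamma(Q)$. Suppose that $Q=\prod[a_i,b_i]$ in orthonormal coordinates, with marked faces perpendicular to the first axis. Then a curve crosses $Q$ whenever its first coordinate takes both values $a_1$ and $b_1$ and its $i$th coordinate stays in $(a_i,b_i)$ for every $i\geq 2$.
\item $B(x,r)$ is the closed ball with center $x$ and radius $r$.
\end{enumerate}

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] The modulus is subadditive. If every curve of $\Gamma$ has a subcurve in $\Gamma'$, then $M(\Gamma)\leq M(\Gamma')$ \cite[Section 6]{V}.
\item[(F2)] If the curves of $\Gamma$ have length at least $d$ and lie in a Borel set of volume $v$, then $M(\Gamma)\leq v/d^n$. The segments parallel to the axis that join the bases of a right cylinder of height $h$ and base area $b$ form a family of modulus $b/h^{n-1}$ \cite[Section 7]{V}.
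\item[(F3)] There is $c_n>0$ with the following property. Suppose that one complementary component of a ring contains $y$ and a point at distance $t>0$ from $y$, and that the other contains $\infty$ and a point at distance $t$ from $y$. Then the curves joining the two boundary components in the ring have modulus at least $c_n$ \cite[Section 11]{V}.
\item[(F4)] A homeomorphism $g$ between domains in $\R^n$ is quasiconformal if
$$H(y,g)=\limsup_{t\to0}\frac{\max_{|z-y|=t}|g(z)-g(y)|}{\min_{|z-y|=t}|g(z)-g(y)|}$$
is a bounded function of $y$ \cite[Theorem 34.1]{V}.
\end{enumerate}

The plan is to pass from the curves that cross a given cube to all curves of a given size. By subadditivity this would be immediate if every curve of that size crossed one of finitely many cubes. The difficulty comes from curves that are almost equally wide in several directions. We will show that such a curve can be split into two parts, each almost as large as the whole. Splitting gains a factor $2^{-n}$ in the modulus, and repeating it gains enough to pay for finer and finer finite collections of cubes. The outcome is the following estimate.

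\begin{proposition}\label{prop:all}
There is a constant $C_0=C_0(n)$ with the following property. Suppose that $f$ satisfies \eqref{hyp} and that $B(x,3\sqrt n\,r)\subset U$. If $\Delta$ is the family of all curves in $B(x,r)$ of diameter at least $r/2$, then $M(f\Delta)\leq C_0K$.
\end{proposition}

We postpone its proof and first explain why it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $g=f^{-1}$, fix $y\in V$, and let $x=g(y)$. Denote by $L$ and $l$ the maximum and the minimum of $|g(z)-x|$ over $|z-y|=t$. For small $t$ we have $B(x,3\sqrt n\,L)\subset U$. Let $N$ be the integer part of $\log_2(L/l)$, and suppose that $N\geq 1$.

Let $\Gamma$ be the family of curves joining the boundary spheres of $A=\{z:l<|z-x|<L\}$ in $A$. The ring $f(A)$ is of the kind described in (F3), so $M(f\Gamma)\geq c_n$.

For $1\leq i\leq N$ put $r_i=2^{1-i}L$ and $A_i=\{z:r_i/2<|z-x|<r_i\}$. These rings are disjoint. Let $\Delta_i$ be the family in Proposition \ref{prop:all} for the ball $B(x,r_i)$, and let $\rho_i$ be admissible for $f\Delta_i$. Every curve of $\Gamma$ has a subcurve in $\Delta_i$ that lies in $A_i$ except for its end points. Hence $N^{-1}\sum_i\rho_i\mathbf 1_{f(A_i)}$ is admissible for $f\Gamma$. Taking the infimum over the $\rho_i$ gives
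$$c_n\leq M(f\Gamma)\leq N^{-n}\sum_{i=1}^NM(f\Delta_i)\leq C_0KN^{1-n}.$$
Thus $N$, and with it $L/l$, is bounded in terms of $n$ and $K$. By (F4), $g$ is quasiconformal, and therefore so is $f$.
\end{proof}

\section{Construction of Finite Families of Cubes}

The estimate in Proposition \ref{prop:all} rests on a statement about a single curve.

\begin{proposition}\label{prop:split}
Let $0<\epsilon<1$, and let $\gamma$ be a curve in $\R^n$ of diameter $d>0$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The curve $\gamma$ splits into two subcurves, each of diameter at least $(1-\epsilon)d$.
\item[(b)] There is an orthonormal basis $e_1,\dots,e_n$ such that
$w_\gamma(e_1)\geq w_\gamma(e_i)+10^{-4}\epsilon^5d$ for all $i\geq2$.
\end{enumerate}
\end{proposition}

A curve as in (b) crosses some cube with room to spare, so the cube can be chosen from a finite list.

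\begin{lemma}\label{lem:net}
Let $q=n^2+n+1$. For $0<\delta<1$ there is a family $\mathcal Q_\delta$ of at most $C(n)\delta^{-q}$ cubes in $B(0,3\sqrt n)$ with the following property. If $\gamma$ is a curve in $B(0,1)$, and if $w_\gamma(e_1)\geq w_\gamma(e_i)+\delta$ for some orthonormal basis and all $i\geq2$, then $\gamma$ crosses a cube of $\mathcal Q_\delta$.
\end{lemma}

\begin{proof}
Choose at most $C(n)\delta^{-n^2}$ orthonormal bases so that every orthonormal basis is within $\delta/16$, vector by vector, of a chosen one. Put $h=\delta/8$. Let $\mathcal Q_\delta$ consist of the cubes that have the form $\prod[a_i,a_i+s]\subset[-3,3]^n$ in one of the chosen bases, where $a_i,s\in h\mathbb Z$ and the marked faces are perpendicular to the first axis. Their number is as stated.

Let $\gamma$ be as in the statement. Since $w_\gamma$ is $2$-Lipschitz, one of the chosen bases satisfies $w_\gamma(e_1)\geq w_\gamma(e_i)+6h$ for $i\geq2$. In this basis let $[u_i,v_i]\subset[-1,1]$ be the range of the $i$th coordinate of $\gamma$. Let $[a_1,a_1+s]$ be the largest subinterval of $[u_1,v_1]$ with end points in $h\mathbb Z$. Then $v_i-u_i+4h\leq s\leq 2$ for $i\geq 2$. For these $i$, let $a_i$ be the largest element of $h\mathbb Z$ that is strictly less than $u_i$. We obtain $[u_i,v_i]\subset(a_i,a_i+s)$. So $\gamma$ crosses $\prod[a_i,a_i+s]$, which belongs to $\mathcal Q_\delta$.
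\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all} assuming Proposition \ref{prop:split}]
After precomposing $f$ with a similarity, we may assume that $x=0$ and $r=1$. Let $\Delta(t)$ be the family of curves in $B(0,1)$ of diameter at least $t$, and put $m(t)=M(f\Delta(t))$. The function $m$ is nonincreasing. Since $f^{-1}$ is uniformly continuous on $f(B(0,1))$, the diameters of the curves in $f\Delta(1/4)$ have a positive lower bound. Hence (F2) gives
\begin{equation}\label{finite}
m(1/4)<\infty.
\end{equation}

For $k\geq0$ define
$$\epsilon_k=(k+2)^{-2},\qquad \delta_k=\tfrac14\,10^{-4}\epsilon_k^5,\qquad t_0=\tfrac12,\qquad t_{k+1}=(1-\epsilon_k)t_k.$$
As $\prod_{j\geq2}(1-j^{-2})=1/2$, we have $t_k>1/4$ for all $k$.

By Proposition \ref{prop:split} and Lemma \ref{lem:net}, every curve in $\Delta(t_k)$ either splits into two curves of $\Delta(t_{k+1})$ or crosses a cube of $\mathcal Q_{\delta_k}$. If $\rho$ is admissible for $f\Delta(t_{k+1})$, then $\rho/2$ is admissible for the images of the curves of the first kind. By (F1) and \eqref{hyp}, the images of the curves of the second kind have modulus at most $K\cdot\#\mathcal Q_{\delta_k}$. Therefore, with $C=C(n)$,
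$$m(t_k)\leq 2^{-n}m(t_{k+1})+CK(k+2)^{10q}.$$
Iterating this inequality, we get for every $j\geq1$
$$m(1/2)\leq 2^{-nj}m(1/4)+CK\sum_{k=0}^{\infty}2^{-nk}(k+2)^{10q}.$$
The series converges, and by \eqref{finite} the first term tends to zero as $j\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:split}}

The proof has two parts. Lemma \ref{lem:narrow} shows that a curve which cannot be split as in (a) is narrow in many directions. Lemma \ref{lem:frame} shows that these directions force the existence of a basis as in (b).

\begin{lemma}\label{lem:narrow}
Suppose that $\diam\gamma=1$ and that alternative (a) of Proposition \ref{prop:split} fails. Then every two-dimensional linear subspace of $\R^n$ contains a unit vector $y$ with $w_\gamma(y)<1-\epsilon$.
\end{lemma}

\begin{proof}
By the intermediate value theorem, $\gamma$ splits into subcurves $\gamma_1$ and $\gamma_2$ of equal diameter. This diameter is less than $1-\epsilon$. For a unit vector $y$, let $I_j(y)$ be the range of $\langle\gamma_j,y\rangle$, and let $G(y)$ be the midpoint of the interval $I_1(y)$ minus the midpoint of $I_2(y)$. The function $G$ is continuous and odd, so it has a zero $y$ on every great circle. At such a zero the two intervals are concentric, and one contains the other. Thus $w_\gamma(y)=\max_j w_{\gamma_j}(y)<1-\epsilon$.
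\end{proof}

The next lemma is where we use $n\geq3$. Its method, which is to carry the value of a function around the sphere along orthogonal triples, is familiar from the proof of Gleason's theorem on frame functions \cite{Gl}.

\begin{lemma}\label{lem:frame}
Let $0<\epsilon<1$ and $\delta=10^{-4}\epsilon^5$. Let $w$ be an even $1$-Lipschitz function on the unit sphere of $\R^n$ with maximum $1$. Suppose that every two-dimensional linear subspace contains a unit vector at which $w<1-\epsilon$. Then there is an orthonormal basis with $w(e_1)\geq w(e_i)+\delta$ for all $i\geq2$.
\end{lemma}

\begin{proof}
Suppose that there is no such basis. We will see that a quarter turn about a direction where $w$ is small cannot decrease a large value of $w$ by more than $\delta$ (Step 1). We then select an extremal direction (Step 2) and improve it by two such turns (Step 3).

\medskip
{\bf Step 1: There is a three-dimensional subspace $E$, containing a point where $w=1$, such that for every orthonormal basis $x,x',y$ of $E$,}
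\begin{equation}\label{turn}
w(x)\geq1-\epsilon/4\quad\text{and}\quad w(y)\leq1-\epsilon/2\qquad\Longrightarrow\qquad w(x')>w(x)-\delta.
\end{equation}

Take $x_0$ with $w(x_0)=1$. Using the hypothesis $n-3$ times, choose orthonormal vectors $y_1,\dots,y_{n-3}$ perpendicular to $x_0$ with $w(y_i)<1-\epsilon$. Let $E$ be their orthogonal complement, so that $E=\R^3$ if $n=3$. By our assumption, in the basis $x,x',y,y_1,\dots,y_{n-3}$ some vector other than $x$ has $w>w(x)-\delta$. Since $w(x)-\delta>1-\epsilon/2$, this vector can only be $x'$.

\medskip
{\bf Step 2: Choice of an extremal direction.}

Fix a unit vector $p\in E$ with $w(p)<1-\epsilon$. Let $e$ maximize
$$\Phi(x)=w(x)+\frac{\epsilon}{16}\langle x,p\rangle$$
on the unit sphere of $E$. Comparison with $x_0$ gives $w(e)\geq1-\epsilon/8$. As $w$ is even and $1$-Lipschitz, both $|e-p|$ and $|e+p|$ are at least $7\epsilon/8$. One of them is at least $\sqrt2$. Hence the component $p'=p-\langle p,e\rangle e$ of $p$ perpendicular to $e$ satisfies
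$$|p'|=\tfrac12|e-p|\,|e+p|\geq\epsilon/2.$$

The plane $E\cap e^\perp$ contains a unit vector $y$ with $w(y)<1-\epsilon$. Replacing $y$ by $-y$ if necessary, we may assume that the angle between $y$ and $p'$ is at most $\pi/2$. Rotating $y$ in this plane through an angle of at most $\epsilon/4$, we obtain a unit vector $v$ whose angle with $p'$ is at most $\pi/2-\epsilon/4$. Then
\begin{equation}\label{v}
w(v)<1-3\epsilon/4\qquad\text{and}\qquad\langle v,p\rangle\geq|p'|\sin(\epsilon/4)\geq\epsilon^2/10.
\end{equation}

\medskip
{\bf Step 3: There is a unit vector $e'\in E$ with $\Phi(e')>\Phi(e)$.}

Complete $e,v$ to an orthonormal basis $e,z,v$ of $E$. By \eqref{turn} we have $w(z)>w(e)-\delta\geq1-\epsilon/4$. Put $t=\epsilon^2/10$ and
$$e'=e\cos t+v\sin t,\qquad v'=-e\sin t+v\cos t.$$
Then $w(v')\leq w(v)+t<1-\epsilon/2$. Applying \eqref{turn} to the basis $z,e',v'$, we get $w(e')>w(z)-\delta>w(e)-2\delta$. On the other hand, \eqref{v} gives
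$$\langle e'-e,p\rangle\geq t\sin t-\frac{t^2}{2}\geq\frac{2t^2}{5}=\frac{\epsilon^4}{250}.$$
Consequently
$$\Phi(e')-\Phi(e)>-\frac{\epsilon^5}{5000}+\frac{\epsilon^5}{4000}>0,$$
which contradicts the choice of $e$.
\end{proof}

To obtain Proposition \ref{prop:split}, scale $\gamma$ so that $d=1$. If (a) fails, then by Lemma \ref{lem:narrow} the function $w_\gamma$ satisfies the hypotheses of Lemma \ref{lem:frame}, and (b) follows. The proof of Theorem \ref{thm:main} is now complete.

\section{Proof of Theorem \ref{thm:sharp}}

We test $f$ on small cubes aligned with the principal axes of its derivative. Recall from \cite[Sections 32--34]{V} that a quasiconformal mapping is differentiable with invertible derivative almost everywhere, and that
\begin{equation}\label{analytic}
K_I(f)=\esssup\frac{\lambda_1\cdots\lambda_n}{\lambda_1^n},\qquad K_O(f)=\esssup\frac{\lambda_n^n}{\lambda_1\cdots\lambda_n},
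\end{equation}
where $\lambda_1\leq\dots\leq\lambda_n$ are the singular values of $Df$. The same formulas hold for $C^1$ diffeomorphisms \cite[Section 15]{V}.

\begin{proof}
By definition, $1/K_O(f)\leq M(f\Gamma(Q))\leq K_I(f)$ for every cube $Q\subset U$. If the supremum in the theorem is infinite, there is nothing more to prove. Otherwise $f$ is quasiconformal by Theorem \ref{thm:main}.

Let $x$ be a point where $Df(x)$ exists and is invertible. After composing with isometries we may assume that $x=f(x)=0$ and that $Df(0)$ is diagonal with entries $\lambda_1,\dots,\lambda_n$. Fix $j$, and let $Q_r=[-r/2,r/2]^n$ with marked faces perpendicular to the $j$th axis. We claim that
\begin{equation}\label{limit}
\lim_{r\to0}M(f\Gamma(Q_r))=\frac{\lambda_1\cdots\lambda_n}{\lambda_j^n}.
\end{equation}
The volume of $f(Q_r)$ is at most $(\lambda_1\cdots\lambda_n+o(1))r^n$, and the images of the marked faces are at distance at least $(\lambda_j-o(1))r$ from each other. So (F2) gives the upper bound in \eqref{limit}.

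For the lower bound fix $0<\eta<1$, and consider the segments parallel to the $j$th axis that join opposite faces of the box
$$|y_j|\leq(1+\eta)\lambda_jr/2,\qquad |y_i|\leq(1-\eta)\lambda_ir/2\quad(i\neq j).$$
Since $f^{-1}(y)=Df(0)^{-1}y+o(|y|)$, their preimages all cross $Q_r$ when $r$ is small. By (F1) and (F2),
$$M(f\Gamma(Q_r))\geq\left(\frac{1-\eta}{1+\eta}\right)^{n-1}\frac{\lambda_1\cdots\lambda_n}{\lambda_j^n}.$$
This proves \eqref{limit}. The theorem follows from \eqref{analytic} on taking $j=1$ and $j=n$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

To bound $M(f\Gamma(Q))$ from below, it is enough that $f$ have bounded distortion on one tube that runs through $Q$ and has thickness comparable to its length. In dimension at least three, segments in general position do not meet. This lets us provide every cube with a tube and still shrink infinitely many groups of tubes independently of each other. The shrinking is in the spirit of the classical treatment of starlike sets \cite{B} and of the work of Ntalampekos and Wu on Sierpi\'nski spaces \cite{NW}, but we need no results from these papers.

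Write $r_k=2^{-k}$. For a closed segment $\sigma$, let $|\sigma|$ be its length and put
$$N(\sigma,t)=\{x:\dist(x,\sigma)\leq t|\sigma|\}.$$

\begin{lemma}\label{lem:segments}
There are a constant $a=a(n)\in(0,1/4]$ and locally finite families $S_k$, $k\geq-10$, of segments of length $r_k$ such that
\begin{enumerate}
\item the end points of any segment of length $r_k$ are within $r_k/16$ of the respective end points of some member of $S_k$, and
\item $\dist(\sigma,\tau)\geq a\min\{|\sigma|,|\tau|\}$ for all distinct $\sigma,\tau$ in $S=\bigcup_kS_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking midpoints in a fine lattice and directions in a fine finite net, we find a family $P$ of unit segments that approximates the end points of every unit segment to within $1/32$, and such that each ball of radius $2$ meets at most $C_1=C_1(n)$ members. We obtain $S_k$ by translating each member of $r_kP$ by a vector of length at most $r_k/32$. This ensures (1).

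Let $a=2^{-m}$, where $m\geq2$ will be fixed below. We treat the values of $k$ in increasing order, and for each $k$ we treat the members of $r_kP$ one at a time, preserving (2). Suppose that the next segment is $\sigma\in r_kP$, with midpoint $x$. An already placed segment can be within $ar_k$ of a permitted translate of $\sigma$ only if it meets $B(x,r_k)$. For each $j\leq k$, at most $C_1$ placed segments of length $r_j$ meet this ball. The placed segments with $j\leq k-m-2$ are at least $4r_k$ apart, so at most one of them meets it. Thus at most $C_1(m+2)+1$ placed segments need to be considered.

If $\tau$ is one of them and $\dist(\sigma+v,\tau)<ar_k$, then $v$ is within $ar_k$ of the difference set $\tau-\sigma$. That set lies in an affine subspace of dimension two, and hence in a hyperplane. Such vectors $v$ therefore occupy at most a fraction $C_2(n)a$ of the volume of $B(0,r_k/32)$. If we fix $m$ so that $(C_1(m+2)+1)C_22^{-m}<1$, then a suitable translation always exists.
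\end{proof}

For the rest of the paper we fix this $a$ and put $\epsilon=a^2/100$. The next lemma describes how we shrink one segment.

\begin{lemma}\label{lem:move}
There are constants $\theta\in(0,\epsilon/4)$ and $L>1$, depending only on $a$, with the following property. Let $\sigma$ be a segment, let $F$ be an orientation-preserving $C^1$ diffeomorphism of $\R^n$, and let $\eta>0$. Then there is a $C^1$ diffeomorphism $\psi$ of $\R^n$, equal to the identity outside $N(\sigma,\epsilon)$, such that
\begin{enumerate}
\item $\|D\psi(x)\|\leq L$ and $\|D\psi(x)\|\dist(x,\sigma)\leq a|\sigma|/4$ for $x\in N(\sigma,\epsilon)$,
\item at each point of $N(\sigma,\theta)$ the singular values of $D(F\circ\psi)$ satisfy $\lambda_n\leq2\lambda_1$, and
\item $\diam F(\psi(\sigma))<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\sigma$ has length $1$ and midpoint $0$. Put $d(x)=\dist(x,\sigma)$. Since $\int_0^1dt/t$ diverges, for small $\theta$ there is a smooth nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi=0$ on $[0,2\theta]$, $\varphi=1$ on $[\epsilon/2,\infty)$, and $t\varphi'(t)\leq a/100$. For $0<\mu<1$ define
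$$\psi_0(x)=\bigl(\mu+(1-\mu)\varphi(d(x))\bigr)x.$$
The scalar factor is positive, of class $C^1$, and nondecreasing along every ray from $0$. Hence $\psi_0$ is a $C^1$ diffeomorphism. It equals $\mu x$ on $N(\sigma,2\theta)$, it is the identity outside $N(\sigma,\epsilon)$, and on $N(\sigma,\epsilon)$ it satisfies $\|D\psi_0\|\leq1+\varphi'(d)$.

Let $A=DF(0)$. We next construct a diffeomorphism $\chi$, supported in $B(0,\epsilon)$, such that $\|D\chi\|\leq5$ and $\chi(x)=bA^{-1}x$ near $0$ for some $b>0$. Join the identity to $A^{-1}$ by a smooth path of invertible matrices, and cut off the time-dependent linear vector field that generates this path. The flow gives a compactly supported diffeomorphism $\chi_1$ that equals $A^{-1}$ near $0$. Put $b=1/\max\|D\chi_1\|\leq1$. Conjugation by a dilation changes neither $b$ nor the germ of $\chi_1$ at $0$, so we may assume that $\chi_1$ is supported in $B(0,b\epsilon/2)$. Let $\chi_2(x)=u(|x|)x$, where $u$ is smooth, $u=b$ on $[0,\epsilon/2]$, $u=1$ on $[\epsilon,\infty)$, and $0\leq u'\leq4/\epsilon$. Then $\chi=\chi_1\circ\chi_2$ satisfies $\|D\chi\|\leq1$ on $B(0,\epsilon/2)$ and $\|D\chi\|=\|D\chi_2\|\leq5$ elsewhere.

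Set $\psi=\chi\circ\psi_0$. On $N(\sigma,\epsilon)$ we have $d\,\|D\psi\|\leq5(\epsilon+a/100)\leq a/4$, so (1) holds with $L=5(1+\max\varphi')$, for every $\mu$. If $\mu$ is small, then $\psi(x)=\mu bA^{-1}x$ on $N(\sigma,2\theta)$. Therefore
$$(\mu b)^{-1}D(F\circ\psi)(x)=DF(\mu bA^{-1}x)A^{-1}$$
tends to the identity matrix uniformly on $N(\sigma,\theta)$ as $\mu\to0$, while $\psi(\sigma)$ shrinks to a point. This gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $\kappa=a\theta/10$. With each $\sigma\in S$ we associate three nested convex sets,
$$T(\sigma)=N(\sigma,\kappa)\ \subset\ Z(\sigma)=N(\sigma,\theta)\ \subset\ W(\sigma)=N(\sigma,\epsilon).$$
For fixed $k$, the sets $W(\sigma)$ with $\sigma\in S_k$ are pairwise disjoint and form a locally finite family. We first decide which segments are to be shrunk (Step 1) and then construct $f$ (Step 2). Its two required properties are checked in Steps 3 and 4.

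Say that $\tau\in S$ is \emph{attached} to $\sigma\in S$ if
$$|\tau|<|\sigma|\qquad\text{and}\qquad\dist(\sigma,\tau)\leq\kappa|\sigma|+\frac a2|\tau|.$$
In that case Lemma \ref{lem:segments}(2) gives $|\tau|\leq2\kappa|\sigma|/a$ and $\dist(\sigma,\tau)\leq2\kappa|\sigma|$. Every point of $Z(\tau)$ is then within $2\kappa|\sigma|+2|\tau|\leq\theta|\sigma|$ of $\sigma$, so
\begin{equation}\label{nested}
Z(\tau)\subset Z(\sigma).
\end{equation}
A \emph{root} is a member of $S$ that is not attached to any member of $S$. Since the lengths are bounded above, for each $\sigma\in S$ we can fix a finite chain $\sigma_0,\dots,\sigma_m=\sigma$ in which $\sigma_0$ is a root and each later segment is attached to its predecessor. We call $\sigma_0$ the root of $\sigma$.

\medskip
{\bf Step 1: If $\tau$ is a root that is shorter than the root of $\sigma$, then $W(\tau)\cap T(\sigma)=\emptyset$. Moreover, there are arbitrarily short roots.}

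Let $p$ be the largest index in the chain of $\sigma$ with $|\sigma_p|>|\tau|$. Since $\tau$ is not attached to $\sigma_p$,
\begin{equation}\label{far}
\dist(\tau,\sigma_p)>\kappa|\sigma_p|+\frac a2|\tau|.
\end{equation}
If $p=m$, this proves the first assertion, because $\epsilon<a/2$. Otherwise put $\sigma'=\sigma_{p+1}$ and $d=\dist(\tau,\sigma')$. We have $|\sigma'|\leq|\tau|$, and $\sigma'\neq\tau$ because $\sigma'$ is not a root. So $|\sigma'|\leq d/a$. As $\sigma'$ is attached to $\sigma_p$,
$$\dist(\tau,\sigma_p)\leq d+|\sigma'|+\kappa|\sigma_p|+\frac a2|\sigma'|\leq\kappa|\sigma_p|+\frac{3d}{a}.$$
With \eqref{far} this gives $|\tau|\leq6d/a^2$. Hence $\epsilon|\tau|+\theta|\sigma'|<d$, and $W(\tau)$ is disjoint from $Z(\sigma')$. By \eqref{nested}, $Z(\sigma')$ contains $T(\sigma)$.

For the second assertion, note that all members of $S_{-10}$ are roots. Given a root $\tau$, Lemma \ref{lem:segments}(1) provides a short segment $\sigma\in S$ contained in $W(\tau)\setminus Z(\tau)$. By the first assertion, its root $\sigma_0$ is not longer than $\tau$. If $|\sigma_0|=|\tau|$, then the inclusion $\sigma\subset Z(\sigma_0)\cap W(\tau)$ forces $\sigma_0=\tau$, contrary to the choice of $\sigma$. Thus $\sigma_0$ is shorter than $\tau$.

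\medskip
{\bf Step 2: Construction of the homeomorphism $f$.}

Let $f_k$ be the identity for $k<0$. Suppose that $k\geq0$ and that the orientation-preserving $C^1$ diffeomorphism $f_{k-1}$ has been defined. For each root $\sigma\in S_k$, let $\psi_\sigma$ be given by Lemma \ref{lem:move} with
\begin{equation}\label{eta}
F=f_{k-1},\qquad\eta=2^{-k}\diam f_{k-1}(\sigma).
\end{equation}
Let $\Psi_k$ be the diffeomorphism that equals $\psi_\sigma$ on $W(\sigma)$ for these $\sigma$ and is the identity elsewhere. It maps each of these sets $W(\sigma)$ onto itself. Put $f_k=f_{k-1}\circ\Psi_k$.

Choose $\alpha\in(0,1)$ with $L^\alpha\leq2^{1-\alpha}$. Then $\min\{L,t/2\}\leq t^{1-\alpha}$ for all $t>0$. We show by induction on $k\geq0$ that
\begin{equation}\label{derivative}
\|Df_{k-1}(x)\|\leq r_k^{\alpha-1}\qquad\text{for }x\in W(\sigma),\ \sigma\in S_k.
\end{equation}
If $x$ belongs to no $W(\tau)$ with $\tau$ a root in $S_j$ and $0\leq j<k$, then $f_{k-1}$ is the identity near $x$ and \eqref{derivative} holds. Otherwise take such a $\tau$ with $j$ as large as possible. Near $x$ we have $f_{k-1}=f_{j-1}\circ\psi_\tau$. Since $\dist(x,\tau)\geq(a-\epsilon)r_k\geq ar_k/2$, Lemma \ref{lem:move}(1) gives
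$$\|D\psi_\tau(x)\|\leq\min\Bigl\{L,\frac{r_j}{2r_k}\Bigr\}\leq\Bigl(\frac{r_j}{r_k}\Bigr)^{1-\alpha}.$$
The point $\psi_\tau(x)$ lies in $W(\tau)$, where $\|Df_{j-1}\|\leq r_j^{\alpha-1}$ by induction. The chain rule now yields \eqref{derivative}.

The sets $W(\sigma)$, $\sigma\in S_k$, are convex and have diameter at most $2r_k$. By \eqref{derivative} and the identity $f_k^{-1}=\Psi_k^{-1}\circ f_{k-1}^{-1}$, we have on all of $\R^n$
$$|f_k-f_{k-1}|\leq2r_k^\alpha,\qquad|f_k^{-1}-f_{k-1}^{-1}|\leq2r_k.$$
So both $f_k$ and $f_k^{-1}$ converge uniformly, and their limits are continuous and inverse to each other. Thus $f=\lim f_k$ is a homeomorphism of $\R^n$ onto itself, and
\begin{equation}\label{close}
|f^{-1}-f_{k-1}^{-1}|\leq4r_k\qquad(k\geq0).
\end{equation}
If $\sigma\in S$ has root $\sigma_0\in S_j$, then Step 1 shows that
\begin{equation}\label{frozen}
f=f_j\quad\text{on }T(\sigma)\subset Z(\sigma_0).
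\end{equation}

\medskip
{\bf Step 3: The moduli $M(f\Gamma(Q))$ have a positive lower bound.}

Choose orthonormal coordinates in which $Q=[-s/2,s/2]^n$, with marked faces perpendicular to $e_1$.

Suppose first that $s\leq2^9$, and take $k\geq-10$ with $r_k/4<s\leq r_k/2$. There is $\sigma\in S_k$ whose end points are within $r_k/16$ of $\pm(r_k/2)e_1$. Let $\Sigma$ be the family of segments $\sigma+v$ with $v$ perpendicular to $\sigma$ and $|v|<\kappa r_k$. Their end points are within $r_k/8<s/2$ of $\pm(r_k/2)e_1$, so they all cross $Q$. They also lie in the interior of $T(\sigma)$. There the outer dilatation of $f$ is at most $2^{n-1}$, by \eqref{frozen}, Lemma \ref{lem:move}(2) and \eqref{analytic}. If $\Omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$, then (F1) and (F2) give
$$M(f\Gamma(Q))\geq M(f\Sigma)\geq2^{1-n}M(\Sigma)=2^{1-n}\Omega_{n-1}\kappa^{n-1}.$$

If $s>2^9$, consider the segments parallel to $e_1$ that join opposite faces of $[-s,s]\times[-s/4,s/4]^{n-1}$. By \eqref{close} with $k=0$, the map $f^{-1}$ moves points by at most $4$, so the preimages of these segments cross $Q$. Hence $M(f\Gamma(Q))\geq4^{1-n}$.

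\medskip
{\bf Step 4: The mapping $f$ is not quasiconformal.}

A quasiconformal homeomorphism of $\R^n$ is quasisymmetric \cite[Theorem 11.14]{He}. In particular, if $f$ were quasiconformal, there would be a constant $C$ such that $|f(z)-f(x)|\leq C|f(y)-f(x)|$ whenever $|z-x|\leq10|y-x|$. For every segment $\sigma$ with midpoint $x$, this would give
\begin{equation}\label{qs}
\diam f(B(x,5|\sigma|))\leq2C\diam f(\sigma).
\end{equation}
Now let $\sigma\in S_k$ be a root with $k\geq0$. By \eqref{close}, the set $f(B(x,5r_k))$ contains $f_{k-1}(\sigma)$. By \eqref{frozen}, \eqref{eta} and Lemma \ref{lem:move}(3),
$$\diam f(\sigma)=\diam f_k(\sigma)<2^{-k}\diam f_{k-1}(\sigma)\leq2^{-k}\diam f(B(x,5r_k)).$$
By Step 1 we may take $k$ arbitrarily large, and this contradicts \eqref{qs}.
\end{proof}

\end{document}
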